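\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bb}{{\mathrm b}}
\newcommand{\ff}{{\mathrm f}}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\wf}{\omega_{\mathrm f}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
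\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rk}[Th]{Remark}

\title{Coupling Constant Renormalisation of a Quantum Field Toy Model at and beyond the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Alvarez and M\o ller removed the ultraviolet cutoff from a spatially cut off Yukawa-like model with scalar fermions, for interaction kernels decaying like $|q|^{-p}$ with $p>\frac d2-1$. We treat the remaining range $0<p\le\frac d2-1$ for non-degenerate kernels. It contains the physical case $d=3$, $p=\frac12$. Letting the bare coupling constant diverge with the cutoff, we obtain a one-parameter family of renormalized Hamiltonians $H^{(\mu)}$, $0\le\mu<\mu_c$. They are norm resolvent limits after a unitary dressing under which the fields converge as well. The limits are quadratic, and differ from the free theory for $\mu>0$. The threshold $\mu_c$ is explicit and sharp. We also remove the spatial cutoff, at an arbitrary rate relative to the ultraviolet cutoff.
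\end{abstract}

\section{Introduction and Main Result}

The simplest way to remove an ultraviolet cutoff from a Hamiltonian is to subtract a divergent constant. The solvable Van Hove model \cite{De} suggests that this works only as long as the first order correction to the vacuum is square integrable. Many interactions of physical interest lie on or beyond this borderline.

Alvarez and M\o ller studied this question for a toy model without any conserved particle number, in which a boson field is coupled bilinearly to a scalar fermion field. The kernels decay like $|q|^{-p}$. They proved norm resolvent convergence after subtraction of the ground state energy, first for $p>\frac d2-\frac34$ \cite{AM1} and then for $p>\frac d2-1$ \cite[Theorem~1.6]{AM2}. This reaches the borderline but misses the physical case $d=3$, $p=\frac12$. Their estimates also diverge when the spatial cutoff is removed \cite[Remark~1]{AM1}.

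For other models, energy renormalization up to the borderline is carried out in \cite{ALLV,HLV,La}. Beyond it, Dam and M\o ller \cite{DM} showed that the unitarily dressed spin-boson Hamiltonian has a trivial norm resolvent limit. Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV1,FHV2} then obtained non-trivial spin-boson limits by a wave function renormalization. The present paper constructs non-free limits of the Alvarez--M\o ller model for $0<p\le\frac d2-1$, with and without spatial cutoff, by renormalizing the coupling constant. The proof is non-perturbative and does not use the resolvent expansions of \cite{AM1,AM2}.

\subsection{The model}

Let $\hh=L^2(\RR^d)$, and let $\cH$ be the tensor product of the bosonic and the fermionic Fock space over $\hh$, with vacuum $\Omega$. The boson operators $a(q)$ commute with the fermion operators $b(k)$. The free Hamiltonian is $H_0=\dG(\wb\oplus\wf)$, where $\omega_\sharp(k)=(k^2+m_\sharp^2)^{1/2}$ and $m_\bb,m_\ff>0$. For $L\ge1$ put $g_L(k)=L^dg(Lk)$ and
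\[
G^{(1)}(k,q)=\frac{h^{(1)}(k,q)}{\wb(q)^p}g_L(k-q),\qquad
G^{(2)}(k,q)=\frac{h^{(2)}(k,q)}{\wb(q)^p}g_L(k+q).
\]
With $G^{(j)}_\Lambda(k,q)=G^{(j)}(k,q)\chi(k/\Lambda)\chi(q/\Lambda)$, the interaction is
\begin{equation}\label{eq:D}
D_\Lambda=\int\bigl(G^{(1)}_\Lambda(k,q)\,b^*(k)a(q)+G^{(2)}_\Lambda(k,q)\,b^*(k)a^*(q)\bigr)dk\,dq+\text{h.c.}
\end{equation}
The model of \cite{AM2} has $L=1$, and $L\to\infty$ removes the spatial cutoff. Our first hypothesis collects the assumptions of \cite{AM2}.

\begin{Hyp}\label{hyp1}
The functions $h^{(1)},h^{(2)},g$ are bounded, and $g$ is supported in the unit ball. The function $\chi$ has compact support, satisfies $0\le\chi\le1$, and is continuous at $0$ with $\chi(0)=1$.
\end{Hyp}

\begin{Hyp}\label{hyp2}
We have $d\ge3$ and $0<p\le\frac d2-1$. There are $c,\Lambda_0>0$ such that, for $\Lambda\ge\Lambda_0$ and all $L$ under consideration,
\[
\int_{|k|,|q|\le\Lambda}|G^{(2)}(k,q)|^2dk\,dq\ge cL^d\Lambda^{d-2p}.
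\]
\end{Hyp}

This lower bound says that $p$ is the true decay exponent. It holds if $g\neq0$ and $\inf|h^{(2)}|>0$. Both hypotheses are assumed throughout.

For a bare coupling constant $\lambda_\Lambda\ge0$ we define
\[
H_\Lambda=H_0+\lambda_\Lambda D_\Lambda,\quad E_\Lambda=\inf\sigma(H_\Lambda),\quad
t_\Lambda=\|G^{(2)}_\Lambda\|_2,\quad \mu_\Lambda=\frac{\lambda_\Lambda}{2t_\Lambda}.
\]
The operator $H_\Lambda$ is self-adjoint on $\cD(H_0)$ and bounded below \cite[Theorem~1.5]{AM2}. Conjugation by the fermion parity $\cP=(-1)^{N_\ff}$ changes the sign of $\lambda_\Lambda$, so nothing is lost by taking $\lambda_\Lambda\ge0$. The fields are
\[
\phi(u)=a(u)+a^*(u),\qquad \gamma(v)=b(v)+b^*(v),\qquad \psi(v)=i\cP\gamma(v).
\]
The Klein transformed field $\psi$ satisfies $\psi(v)\psi(v')=\gamma(v)\gamma(v')$. It therefore has the same anticommutation relations and the same even observables as $\gamma$.

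\subsection{Ultraviolet renormalization, the main result}

The kernels without ultraviolet cutoff define a bounded real-linear operator on $\hh$,
\begin{equation}\label{eq:T}
Tu=\int\bigl(G^{(1)}(\cdot,q)u(q)+G^{(2)}(\cdot,q)\overline{u(q)}\bigr)dq .
\end{equation}
We write $T_L$ when $L$ matters. Let $T^\top$ be the transpose with respect to $\re\langle\cdot,\cdot\rangle$, and set
\begin{equation}\label{eq:L}
\mu_c=\|T\wb^{-1/2}\|^{-2},\qquad \cL_\bb=i\wb-\mu T^\top Ti,\qquad \cL_\ff=i\wf-\mu TiT^\top .
\end{equation}

\begin{Th}[Renormalized Hamiltonians]\label{th:main}
Let $L=1$ and $0\le\mu<\mu_c$. There exist a self-adjoint operator $H^{(\mu)}\ge0$ on $\cH$, a symplectic map $\cV_\bb$ and an orthogonal map $\cV_\ff$ on $\hh$, all independent of $\chi$ and $(\lambda_\Lambda)$, with the following property. Put $\phi_\mu(u)=\phi(\cV_\bb u)$ and $\psi_\mu(v)=\psi(\cV_\ff v)$. Whenever $\mu_\Lambda\to\mu$ as $\Lambda\to\infty$, there are unitaries $U_\Lambda$ such that:
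\begin{enumerate}
\item $U_\Lambda^*(H_\Lambda-E_\Lambda)U_\Lambda\to H^{(\mu)}$ in norm resolvent sense.
\item $U_\Lambda^*e^{i\phi(u)}U_\Lambda\to e^{i\phi_\mu(u)}$ strongly for $u\in\cD(\wb)$, and $U_\Lambda^*\psi(v)U_\Lambda\to\psi_\mu(v)$ in norm for $v\in\hh$.
\item Conjugation by $e^{i\tau H^{(\mu)}}$ maps $\phi_\mu(u)$ to $\phi_\mu(e^{\tau\cL_\bb}u)$ and $\psi_\mu(v)$ to $\psi_\mu(e^{\tau\cL_\ff}v)$.
\end{enumerate}
\end{Th}

Since $T\ne0$, different values of $\mu$ give different field equations. A bounded bare coupling corresponds to $\mu=0$. The non-free limits arise for $\lambda_\Lambda$ of order $\Lambda^{d/2-p}$. The next theorem shows that $\mu_c$ cannot be increased.

\begin{Th}[Sharpness]\label{th:sharp}
Let $L=1$ and $\liminf\mu_\Lambda>\mu_c$. There is a finite-dimensional subspace $\kk\subset\cD(\wb)$ whose boson number operator $N_\kk$ satisfies
\[
\bigl\|\one(N_\kk\le n)(H_\Lambda-E_\Lambda+1)^{-1}\bigr\|\to0\qquad\text{for every }n .
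\]
Consequently there are no unitaries $U_\Lambda$ such that $U_\Lambda^*(H_\Lambda-E_\Lambda)U_\Lambda$ has a self-adjoint strong resolvent limit while the operators $U_\Lambda^*e^{i\phi(u)}U_\Lambda$, $u\in\cD(\wb)$, converge strongly to a regular representation of the Weyl relations.
\end{Th}

For continuous $h^{(1)},h^{(2)}$, the translation invariant version of $T$ is
\[
T_\infty u(k)=\Bigl(\int g\Bigr)\wb(k)^{-p}\bigl(h^{(1)}(k,k)u(k)+h^{(2)}(k,-k)\overline{u(-k)}\bigr).
\]

\begin{Th}[Removal of both cutoffs]\label{th:vol}
Let $h^{(1)},h^{(2)}$ be continuous and let $L=L(\Lambda)\to\infty$ at any rate. Suppose that $\mu_\Lambda\to\mu$, where
\begin{equation}\label{eq:vol}
\mu\limsup_{L\to\infty}\|T_L\wb^{-1/2}\|^2<1,\qquad \mu\limsup_{L\to\infty}\|T_LiT_L^\top\|<m_\ff .
\end{equation}
Then the conclusions of Theorem~\ref{th:main} hold with $T_\infty$ in \eqref{eq:L} and with strong resolvent convergence in \textup{(1)}. The operators $H^{(\mu)},\cV_\bb,\cV_\ff$ commute with translations. For large $\Lambda$, $H_\Lambda$ has a unique ground state $\Psi_\Lambda$ and a spectral gap bounded away from zero, and $U_\Lambda^*\Psi_\Lambda\to\Omega$ up to a phase. If $\mu=0$, then $H^{(0)}=H_0$ and \textup{(1)} holds in norm resolvent sense.
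\end{Th}

\begin{Ex}[The physical interaction]
Take $d=3$, $p=\frac12$, $h^{(1)}=h^{(2)}=1$, and $g\ge0$ with $\int g=1$. Then $t_\Lambda\asymp L^{3/2}\Lambda$. Put $\check g(x)=\int e^{ikx}g(k)dk$. In position space $T_Lu=2\check g(\cdot/L)\,\wb^{-1/2}\re u$. Hence $T_LiT_L^\top=0$, and the renormalized fermions are free. For real $F(x)$ and $L=1$,
\[
\cL_\bb^2\,\wb^{-1/2}F=-\wb^{-1/2}\bigl(-\Delta+m_\bb^2-4\mu|\check g|^2\bigr)F .
\]
So the renormalized boson field solves the Klein--Gordon equation with potential $-4\mu|\check g|^2$. The value $\mu_c$ is where the lowest eigenvalue of the operator in brackets reaches zero. For $\mu$ near $\mu_c$, $H^{(\mu)}$ has an eigenvalue inside the spectral gap of $H_0$, so the two are not unitarily equivalent. Condition \eqref{eq:vol} holds for all $\mu<m_\bb^2/4$, and without cutoffs the bosons have mass $(m_\bb^2-4\mu)^{1/2}$.
\end{Ex}

\begin{rk}
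All three theorems hold along sequences $\Lambda_n\to\infty$. Any choice of bare couplings has a subsequence along which $\mu_\Lambda$ converges in $[0,\infty]$. Thus Theorems~\ref{th:main} and~\ref{th:sharp} cover every choice, except for the limit value $\mu=\mu_c$, about which we make no claim. The limits obtained are not free for $\mu>0$, but their field equations are linear. The unitaries $U_\Lambda$ cannot be omitted, see Remark~\ref{rk:nec}.
\end{rk}

\subsection{Outline of the paper}

Like a supercharge, $D_\Lambda$ has a square which is quadratic in the fields. In Section~\ref{sec:square} we write $\lambda=2\mu t$ and
\begin{equation}\label{eq:square}
H_0+\lambda D=(H_0-\mu D^2)+\mu(D+t)^2-\mu t^2,
\end{equation}
and diagonalize the first bracket. It remains to prove that the large positive term $\mu(D+t)^2$ is invisible at bounded excitation energy.

In Section~\ref{sec:pairs} we exchange boson--fermion pairs of high energy for auxiliary fermions. The unitary used for this is of the Fock--Tani type known from the theory of composite particles \cite{Gi}. We discretize the dispersion relations as in \cite{DM}, where the device is attributed to Glimm and Jaffe. In Section~\ref{sec:aux} we diagonalize the Hamiltonian of the auxiliary fermions by treating parity as one more Majorana operator, cf.\ \cite{Co,Mo}. Its effective coupling to the low momentum modes tends to zero, by the mechanism familiar from the Lee model \cite{Lee}. Section~\ref{sec:est} turns this into a resolvent estimate which is uniform in $L$. The theorems are proved in Section~\ref{sec:proof}.

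\subsection{Miscellaneous notation}

The constants $c,C>0$ are independent of $\Lambda$ and $L$, and $\Lambda$ is always large. The total number operator is $N$. A real-linear operator $T$ splits into its linear part $T^{(1)}$ and its antilinear part $T^{(2)}=\frac12(T+iTi)$. Hilbert--Schmidt operators are identified with their kernels as in \eqref{eq:T}, and $\|T\|_2^2=\|T^{(1)}\|_2^2+\|T^{(2)}\|_2^2$. In particular, an antilinear Hilbert--Schmidt operator is a vector in $\hh\otimes\hh$. We denote by $D(T)$ the operator \eqref{eq:D} with kernels $T^{(1)},T^{(2)}$, so that $D_\Lambda=D(T_\Lambda)$ with $T_\Lambda^{(j)}=G_\Lambda^{(j)}$.

Let $X$ be a real-linear operator between one-particle spaces with energies $\omega$ and $\omega'$. It has \emph{order} $\sigma_0$ if $\|\omega'^{\,\sigma}X\omega^{\tau}\|\le C_{\sigma,\tau}$ for all real $\sigma,\tau$ with $\sigma+\tau\le-\sigma_0$. Orders add under composition.

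\section{Completing the Square}\label{sec:square}

\subsection{The interaction and its square}

For $F\in\hh\otimes\hh$ put $A(F)=\int\overline{F(k,q)}\,b(k)a(q)\,dk\,dq$. These operators anticommute with each other, and
\begin{equation}\label{eq:AA}
\{A(F),A(F')^*\}=\langle F,F'\rangle+\dG\bigl(F'^\top F\oplus(-F'F^\top)\bigr).
\end{equation}

\begin{lem}\label{lem:D}
Let $T$ be Hilbert--Schmidt, $D=D(T)$ and $t=\|T^{(2)}\|_2$. Then $D^2$ is quadratic in the creation and annihilation operators, and
\begin{gather}
i[D^2,\phi(u)]=\phi(T^\top Tiu),\qquad i[D^2,\gamma(v)]=\gamma(TiT^\top v),\label{eq:comm}\\
\|D\Phi\|\le t\|\Phi\|+2\|T\|\,\|N^{1/2}\Phi\|,\label{eq:Dbound}\\
\|(D^2-t^2)\Phi\|\le C\bigl(\|T\|^2+\|T^{(1)}T^{(2)\top}\|_2+\|T^{(1)\top}T^{(2)}\|_2\bigr)\|(N+1)\Phi\|.\label{eq:var}
\end{gather}
\end{lem}

\begin{proof}
For an orthonormal basis $(v_l)$ of $\hh$ as a real Hilbert space, we have
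\begin{equation}\label{eq:basis}
D=\tfrac12\sum_l\gamma(v_l)\phi(T^\top v_l).
\end{equation}
Hence $\{D,\gamma(v)\}=\phi(T^\top v)$ and $i[D,\phi(u)]=\gamma(Tiu)$, which gives \eqref{eq:comm}.

Write $D=(Q+Q^*)+(A+A^*)$ with $A=A(T^{(2)})$ and $Q=\int T^{(1)}(k,q)b^*(k)a(q)\,dk\,dq$. Since $A^2=Q^2=0$, the squares of the two brackets are
\[
\{Q,Q^*\}=\dG\bigl(T^{(1)\top}T^{(1)}\oplus T^{(1)}T^{(1)\top}\bigr)
\]
and $\{A,A^*\}$. Together with \eqref{eq:AA} this proves \eqref{eq:Dbound}. The remaining terms in $D^2$ are $\{Q,A^*\}$, $\{Q^*,A^*\}$ and their adjoints. The first creates two fermions with kernel $T^{(1)}T^{(2)\top}$, and the second creates two bosons with kernel $T^{(1)\top}T^{(2)}$. This proves \eqref{eq:var}.
\end{proof}

\subsection{The reduced Hamiltonian}

The next lemma is the usual positive energy quantization of a linear dynamics, see e.g.\ \cite{DG}, supplemented by uniform bounds. It is proved in Appendix~\ref{app}.

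\begin{lem}\label{lem:bog}
Let $\omega=\wb$ or $\wf$, and let $\cL=i\omega+Y$ with $Y$ of order $0$. Assume that $Yi$ is symmetric in the bosonic case and that $Y$ is antisymmetric in the fermionic case. Assume also that $\re\langle ix,\cL x\rangle\ge c\|x\|^2$ on $\cD(\omega)$. Then there are a self-adjoint operator $\tilde\omega\ge c'>0$ and a map $\cV$ with $\cV\cL\cV^{-1}=i\tilde\omega$. The map $\cV$ is symmetric and symplectic for bosons, and orthogonal for fermions. Moreover:
\begin{enumerate}
\item $\cV^{\pm1}-1$ has order $-\frac12$, and $\|\tilde\omega^\sigma x\|\asymp\|\omega^\sigma x\|$ for each $\sigma\in\RR$.
\item If $Y$ converges in norm (strongly), with uniform constants in the assumptions, then $\cV^{\pm1}$ and $\tilde\omega^{-1}$ converge in norm (strongly) to the operators associated with the limit.
\item Suppose that $Y$ is Hilbert--Schmidt and acts only on $L^2(\{|k|\le C\Lambda\})$. Then the same holds for $\cV-1$, and this subspace reduces $\tilde\omega$. For fermions, $\cV$ is connected to $1$ by a Hilbert--Schmidt continuous path of orthogonal maps.
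\end{enumerate}
\end{lem}

We now isolate the properties of the model that survive this transformation. Put $I_\sigma=\int_1^\Lambda x^{d-1-2p-2\sigma}dx$.

\begin{Def}\label{def:adm}
A family of self-adjoint operators $\wb,\wf\ge c>0$ and real-linear operators $T$, depending on the cutoffs, is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $T$ has order $-p$, and $T=\one(\wf\le C\Lambda)\,T\,\one(\wb\le C\Lambda)$.
\item[(A2)] $\|\wf^{-\sigma}T\|_2^2+\|T\wb^{-\sigma}\|_2^2\le C_\sigma L^dI_\sigma$ for each $\sigma\ge0$.
\item[(A3)] $\|\omega_2^{-\sigma}T^{(2)}\|_2^2\ge cL^dI_\sigma$ for $\sigma=0,1$, where $\omega_2=\wf\otimes1+1\otimes\wb$.
\end{itemize}
\end{Def}

The original family $(\wb,\wf,T_\Lambda)$ is admissible. Indeed, $\wf(k)\asymp\wb(q)$ on the support of the kernels, $\|g_L\|_1=\|g\|_1$ and $\|g_L\|_2^2=L^d\|g\|_2^2$. So (A1) follows from the Schur test and (A2) by integration. Hypothesis~\ref{hyp2} gives $\|\one(\omega_2\le x)G^{(2)}_\Lambda\|_2^2\ge cL^dx^{d-2p}$ for $C\le x\le c\Lambda$. Taking $x=c\Lambda$, respectively integrating against $x^{-3}dx$, gives (A3). As $p>0$, the Schur test also shows that
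\begin{equation}\label{eq:Tconv}
\|T_\Lambda-T\|\to0\quad\text{as }\Lambda\to\infty,\text{ uniformly in }L .
\end{equation}
In particular, $T$ is compact for each finite $L$.

We allow for one more term in the Hamiltonian. Let $Y_R$ be a fixed antisymmetric operator of finite rank, whose range consists of compactly supported functions. There is a self-adjoint finite linear combination $R$ of products $\gamma(v)\gamma(v')$ with $i[R,\gamma(v)]=\gamma(Y_Rv)$.

\begin{Prop}\label{prop:red}
Suppose that $\mu_\Lambda\to\mu$ and
\begin{equation}\label{eq:stab}
\limsup_{\Lambda\to\infty}\mu\|T_\Lambda\wb^{-1/2}\|^2<1,\qquad
\limsup_{\Lambda\to\infty}\|Y_R-\mu T_\Lambda iT_\Lambda^\top\|<m_\ff .
\end{equation}
Then there are numbers $\mu'=\mu'_\Lambda\ge0$ tending to $\mu$ such that the following holds. Let $\cV_{\sharp,\Lambda}$ and $\tilde\omega_{\sharp,\Lambda}$ be given by Lemma~\ref{lem:bog} for
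\[
Y_\bb=-\mu'T_\Lambda^\top T_\Lambda i,\qquad Y_\ff=Y_R-\mu'T_\Lambda iT_\Lambda^\top .
\]
Put $\tilde T=\cV_{\ff,\Lambda}T_\Lambda\cV_{\bb,\Lambda}$, $\tilde t=\|\tilde T^{(2)}\|_2$ and $K_\Lambda=\dG(\tilde\omega_{\bb,\Lambda}\oplus\tilde\omega_{\ff,\Lambda})$. Then $(\tilde\omega_{\bb,\Lambda},\tilde\omega_{\ff,\Lambda},\tilde T)$ is admissible. There is a unitary $\cU$, commuting with $\cP$, such that $\cU^*\phi(u)\cU=\phi(\cV_{\bb,\Lambda}u)$, $\cU^*\gamma(v)\cU=\gamma(\cV_{\ff,\Lambda}v)$ and
\begin{equation}\label{eq:red}
\cU^*(H_\Lambda+R)\,\cU=K_\Lambda+\mu'\bigl(D(\tilde T)+\tilde t\,\bigr)^2+\mathrm{const}.
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:stab}, Lemma~\ref{lem:bog} applies uniformly for $\mu'$ in a fixed neighbourhood of $\mu$ in $[0,\infty)$. Its parts (1) and (3) give (A1) and (A2) for the new family. Write
\[
\tilde T-T_\Lambda=(\cV_{\ff,\Lambda}-1)T_\Lambda\cV_{\bb,\Lambda}+T_\Lambda(\cV_{\bb,\Lambda}-1).
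\]
For $\sigma=0,1$, part (1) yields $\|(\tilde T-T_\Lambda)\wb^{-\sigma}\|_2^2\le CL^dI_{\sigma+1/2}$. This is $o(L^dI_\sigma)$, because $I_\sigma\to\infty$. Also $\tilde\omega_2^2\le C\omega_2^2$, so that $\tilde\omega_2^{-2}\ge c\,\omega_2^{-2}$. This proves (A3), and it shows that $\tilde t/t_\Lambda\to1$ uniformly in $\mu'$. By part (2), $\tilde t$ is continuous in $\mu'$. The intermediate value theorem now provides $\mu'_\Lambda\to\mu$ with $2\mu'\tilde t=\lambda_\Lambda$.

By the theorems of Shale and Shale--Stinespring \cite{DG}, a symplectic or orthogonal map that differs from $1$ by a Hilbert--Schmidt operator is implemented by a unitary preserving $\cD(N)$. This gives $\cU$. It commutes with $\cP$ by part (3). It acts only on bounded momenta, and so preserves $\cD(H_0)$. By \eqref{eq:basis}, $\cU^*D_\Lambda\cU=D(\tilde T)$. By \eqref{eq:comm}, the quadratic operators $\cU^*(H_0+R-\mu'D_\Lambda^2)\cU$ and $K_\Lambda$ have the same commutators with all fields. They therefore differ by a constant, and \eqref{eq:red} follows from \eqref{eq:square}.
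\end{proof}

\section{Replacing Pairs by Fermions}\label{sec:pairs}

In Sections~\ref{sec:pairs}--\ref{sec:est}, $(\wb,\wf,T)$ is any admissible family and $0<\mu\le C$. We abbreviate
\[
K=\dG(\wb\oplus\wf),\quad D=D(T),\quad G=T^{(2)},\quad t=\|G\|_2,\quad H=K+\mu(D+t)^2 .
\]
We fix the parameters
\[
r=\min(p,\tfrac12),\quad \kappa=(\log\Lambda)^{\frac1{6d+6}},\quad w=\kappa^{-r/2},\quad s=\kappa^{2d+2},\quad \ell=\log\log\Lambda .
\]
Every power of $\kappa$ is negligible compared with every positive power of $\Lambda$. Since $d\ge3$ and $p\le\frac d2-1$, (A3) gives
\begin{equation}\label{eq:rho}
\rho:=\Lambda/t\le CL^{-d/2}\Lambda^{1+p-d/2}\le CL^{-d/2}\Lambda^{r-1/2}.
\end{equation}

For either species let $P_<=\one(\omega\le\kappa)$, $P_>=1-P_<$ and $P_j=P_>\one((j-1)w<\omega\le jw)$. Decompose
\[
G_>:=P_>GP_>=\sum_nG_n,\qquad G_n=\sum_{j+k=n}P_jGP_k,\qquad f_n=\|G_n\|_2,\qquad\epsilon_n=nw .
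\]
The $G_n$ are mutually orthogonal. They vanish unless $2\kappa<\epsilon_n\le\Lambda_*$, where $\Lambda_*=C\Lambda$. Call $n$ \emph{heavy} if $f_n\ge\epsilon_n^{-3r/2}$, and let $G_{\mathrm l}$ be the sum of the $G_n$ that are not heavy. By (A2) with $\sigma=d$, and because $r\le\frac12$,
\begin{equation}\label{eq:light}
\|G-G_>\|_2\le CL^{d/2}\kappa^d,\qquad
\|G_{\mathrm l}\|_2^2\le\frac Cw\int_\kappa^{\Lambda_*}x^{-3r}dx\le C\Lambda^{1-2r}\kappa^{-r/2}.
\end{equation}
From now on $n$ runs over the finitely many heavy indices. Let $f=(f_n)$, $e=f/\|f\|$ and $\epsilon=\operatorname{diag}(\epsilon_n)$.

Introduce one auxiliary fermion $c_n$ for each $n$, acting on a Fock space $\mathcal F_c$ with number operator $N_c$ and parity $\cP_c$. Put
\[
K_c=\sum_n\epsilon_nc_n^*c_n,\qquad S=\sum_ne_n(c_n+c_n^*),\qquad \cN=N+2N_c .
\]
On $\mathcal F_c\otimes\cH$ we represent $b(k)$ by $\cP_c\otimes b(k)$, so that it anticommutes with the $c_n$. Computations are done on vectors on which $\cN$ is bounded.

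An operator $W$ has \emph{size} $\delta$ if it changes $\cN$ by at most $2$ and $\|W\Phi\|\le\delta\|(\cN+1)\Phi\|$. Decomposing into eigenspaces of $\cN$, we see that $W^*$ then has size $C\delta$, and that
\begin{equation}\label{eq:size}
\|(\cN+1)^\sigma W(\cN+1)^{-\sigma-1}\|\le C_\sigma\delta,\qquad\sigma\in\RR .
\end{equation}
If $Z$ is bounded and changes $\cN$ by at most $2$, then \eqref{eq:size} holds for $ZW$ and $WZ$ with $\delta\|Z\|$ in place of $\delta$.

Define
\[
X=\sum_nf_n^{-1}\bigl(c_n^*A(G_n)-A(G_n)^*c_n\bigr),\qquad J=e^{\pi X/2}.
\]
The operator $X$ is antisymmetric, commutes with $\cN$, and is bounded on each eigenspace of $\cN$. So $J$ is unitary, and conjugation by $e^{\vartheta X}$ preserves sizes.

\begin{Prop}\label{prop:swap}
Let $T_<=P_<T^{(1)}P_<+G-G_>$ and $D_<=D(T_<)$. Then
\[
J(K+K_c)J^*=K+K_c+W_K,\qquad JDJ^*=tS+D_<+W_> ,
\]
where $W_K$ and $\rho W_>$ have size $C\kappa^{-r/4}$. Furthermore,
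\begin{gather}
\|D_<\Phi\|\le CL^{d/2}\kappa^d\|(N+1)^{1/2}\Phi\|,\label{eq:low}\\
t^2\|\epsilon^{-1}e\|^2\ge cL^d\log\Lambda,\qquad \Lambda^2\|\epsilon^{-1}e\|^2\le C\log\Lambda .\label{eq:nu}
\end{gather}
\end{Prop}

\begin{proof}
\emph{Step I:} The kinetic energy. Let $\hat K$ be obtained from $K$ by replacing $\omega$ by $jw$ on the range of $P_j$. Then $[\hat K,A(G_n)]=-\epsilon_nA(G_n)$, so $J$ commutes with $\hat K+K_c$. Since $0\le\hat K-K\le wN$, the operator $W_K$ has size $2w$.

\emph{Step II:} Commutators. Put $c(f)=\sum_nf_nc_n$. For $F=G_>$ or $F=G-G_>$, \eqref{eq:AA} gives
\begin{equation}\label{eq:Xcomm}
[X,c(f)]=-A(G_>-G_{\mathrm l}),\qquad [X,A(F)]=\sum_nf_n^{-1}\langle F,G_n\rangle c_n+\cE(F),
\end{equation}
where
\[
\cE(F)=\sum_nc_n\,\dG(k_n),\qquad k_n=f_n^{-1}\bigl(G_n^\top F\oplus(-G_nF^\top)\bigr).
\]
The sum in \eqref{eq:Xcomm} equals $c(f)$ for $F=G_>$ and vanishes for $F=G-G_>$. Both $F$ and $G$ have order $-r$. Thus $FF^\top\le C\wf^{-2r}$, $G^\top\wf^rG\le C\wb^{-r}$ and $G^\top\wf^{-2r}G\le C\wb^{-4r}$. The bosonic component of $\sum_nk_nk_n^*$ is therefore at most
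\begin{align*}
C\sum_n\epsilon_n^{3r}G_n^\top\wf^{-2r}G_n&\le C\sum_{j,k}(jw+kw)^{3r}P_kG^\top P_j\wf^{-2r}GP_k\\
&\le C\sum_kP_k\bigl(G^\top\wf^rG+(kw)^{3r}G^\top\wf^{-2r}G\bigr)P_k\le C\kappa^{-r}.
\end{align*}
The fermionic component is estimated in the same way, with the species interchanged. By Lemma~\ref{lem:exch}, $\cE(F)$ has size $C\kappa^{-r/2}$.

\emph{Step III:} The interaction. Differentiate $e^{\vartheta X}\bigl(\sin\vartheta\,A(G_>)+\cos\vartheta\,c(f)\bigr)e^{-\vartheta X}$ and use \eqref{eq:Xcomm}. This gives
\[
JA(G_>)J^*-c(f)=\int_0^{\pi/2}e^{\vartheta X}\bigl(\cos\vartheta\,A(G_{\mathrm l})+\sin\vartheta\,\cE(G_>)\bigr)e^{-\vartheta X}d\vartheta .
\]
By \eqref{eq:light}, the right-hand side has size $C\Lambda^{1/2-r}\kappa^{-r/4}$. Similarly, $JA(G-G_>)J^*-A(G-G_>)$ has size $C\kappa^{-r/2}$.

The operator $X$ is even and involves no modes in the range of $P_<$. So $J$ commutes with $D(P_<T^{(1)}P_<)$. The remaining part $D(T^{(1)}-P_<T^{(1)}P_<)$ has size $C\kappa^{-r}$, by (A1) and \eqref{eq:Dbound}. Finally, $c(f)+c(f)^*=\|f\|S$, and
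\[
0\le\rho(t-\|f\|)\le\frac{\Lambda}{t^2}\bigl(\|G-G_>\|_2^2+\|G_{\mathrm l}\|_2^2\bigr)\le C\bigl(\kappa^{2d}\Lambda^{-1}+\Lambda^{-2r}\bigr).
\]
Together with \eqref{eq:rho}, these estimates prove the claim about $W_>$.

\emph{Step IV:} The remaining bounds. Estimate \eqref{eq:low} follows from \eqref{eq:Dbound} and \eqref{eq:light}. The vector $G_n$ lies in the spectral subspace $\epsilon_n/2\le\omega_2\le\epsilon_n$. Hence $\|\epsilon^{-1}f\|\asymp\|\omega_2^{-1}(G_>-G_{\mathrm l})\|_2$. Moreover, $\|\omega_2^{-1}(G-G_>)\|_2^2\le CL^d\kappa^{2d}$ and $\|\omega_2^{-1}G_{\mathrm l}\|_2^2\le C/w$. Both are $o(L^d\log\Lambda)$, while $\log\Lambda\le I_1\le C\Lambda^{-2}I_0\log\Lambda$. So (A2) and (A3) give $\|\epsilon^{-1}f\|^2\asymp L^dI_1$. Since $t/2\le\|f\|\le t$, \eqref{eq:nu} follows.
\end{proof}

\section{The Auxiliary Hamiltonian}\label{sec:aux}

We now study $H_c=K_c+\mu t^2(S+1)^2$ on $\mathcal F_c$. The main point is that a modest correction $Z$ turns $t(S+1)$ into an operator that annihilates the ground state. Put $\alpha=4\mu t^2$ and $\theta=\min(1,s/\alpha)$.

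\begin{Prop}\label{prop:aux}
There exist a number $E_c\ge0$, a unit vector $\Psi_0$, operators $\Sigma,K_s\ge0$, and an operator $Z$ changing $N_c$ by at most one, such that the following holds with $B=t(S+1)+Z$.
\begin{enumerate}
\item $H_c=E_c+\Sigma+\mu B^*B$. The operators $B,\Sigma,K_s$ annihilate $\Psi_0$, and $K_s\ge2\kappa$ on $\{\Psi_0\}^\perp$.
\item $\|B\|,\|Z\|\le2t$, $\ \mu\|Z\|\le C\rho$, and $\Sigma\le K_c+C\Lambda$.
\item $\Sigma+\mu\theta B^*B\ge\frac12K_s$.
\item $N_c+1\le C\ell(K_s+1)$ and $\|(N_c+1)^2\Psi_0\|\le C\ell^2$.
\item $\mu\cP_cZ=\eta+\eta^*$, where $\|\eta\Phi\|\le CL^{-d/2}\kappa^{-d-1}\|(K_s+1)^{1/2}\Phi\|$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step I:} Diagonalization. The operators $x_n=i\cP_c(c_n+c_n^*)$, $y_n=\cP_c(c_n-c_n^*)$ and $\cP_c$ are self-adjoint, have square one, and anticommute. For a real vector $v$ write $x(v)=\sum_nv_nx_n$, and similarly for other families. We have $c_n^*c_n=\frac12(1+ix_ny_n)$, $S=ix(e)\cP_c$ and $H_c=K_c+\frac\alpha2(S+1)$. Let
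\[
\pi_e=|e\rangle\langle e|,\qquad\Theta=(\epsilon^2+\alpha^2\pi_e)^{1/2},\qquad z=\bigl(1+\alpha^2\|\epsilon^{-1}e\|^2\bigr)^{-1/2},
\]
and define
\[
\zeta(v)=y(\epsilon\Theta^{-1}v)+\alpha\langle e,\Theta^{-1}v\rangle\cP_c,\qquad
\zeta_0=z\bigl(\cP_c-\alpha y(\epsilon^{-1}e)\bigr).
\]
The passage from $(y_n,\cP_c)$ to $(\zeta_n,\zeta_0)$ is an orthogonal change of basis, with inverse
\begin{equation}\label{eq:inv}
y(v)=\zeta(\Theta^{-1}\epsilon v)-\alpha z\langle\epsilon^{-1}e,v\rangle\zeta_0,\qquad
\cP_c=\zeta(\alpha\Theta^{-1}e)+z\zeta_0 .
\end{equation}
In particular $\|\alpha\Theta^{-1}e\|\le1$. The operators $\beta_n=\frac12(x_n+i\zeta_n)$ satisfy the canonical anticommutation relations. There are as many of them as there are $c_n$, so they have a unique vacuum $\Psi_0$. Writing $\dG_\beta$ for the corresponding second quantization,
\[
H_c=\tfrac12(\alpha+\tr\epsilon)+\tfrac i2\sum_{n,m}\Theta_{nm}x_n\zeta_m=E_c+\dG_\beta(\Theta).
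\]
Here $E_c\ge0$ because $H_c\ge0$. Set
\[
B=-2it\cP_c\beta(e),\quad Z=t\cP_c\bigl(\zeta(e)-\cP_c\bigr),\quad
\Sigma=\dG_\beta(\Theta-\alpha\pi_e),\quad K_s=\dG_\beta(\Theta_s),
\]
where $\Theta_s=\min(\Theta,s)$. Then $B=t(S+1)+Z$ and $\mu B^*B=\dG_\beta(\alpha\pi_e)$. The operator $Z$ is a linear combination of $1$ and the $c_n,c_n^*$. Operator monotonicity of the square root gives $\Theta\ge\alpha\pi_e$ and $\Theta\ge\epsilon\ge2\kappa$. This proves (1).

\emph{Step II:} Proof of (2) and (3). Clearly $\|B\|,\|Z\|\le2t$. By Jensen's inequality, $\langle e,\Theta^{-1}e\rangle\ge(\Lambda_*^2+\alpha^2)^{-1/2}$. Hence
\[
\bigl(\zeta(e)-\cP_c\bigr)^2=2-2\alpha\langle e,\Theta^{-1}e\rangle\le\Lambda_*^2/\alpha^2,
\]
so that $\mu\|Z\|\le\Lambda_*/(4t)$. Consequently
\[
\Sigma\le K_c+\mu\bigl((B-Z)^*(B-Z)-B^*B\bigr)\le K_c+C\Lambda .
\]

For (3) we need $\Theta-\frac12\Theta_s\ge(\alpha-s)_+\pi_e$. This is clear if $\alpha\le s$. Otherwise it is equivalent to $(\alpha-s)\langle e,(\Theta-\frac12\Theta_s)^{-1}e\rangle\le1$. We have $(\Theta-\frac12\Theta_s)^{-1}\le\Theta^{-1}+s\Theta^{-2}$ and $\|\Theta^{-1}e\|\le1/\alpha$. So the left-hand side is at most $(\alpha-s)(\alpha+s)/\alpha^2\le1$.

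\emph{Step III:} Proof of (4). Let $N_\beta=\dG_\beta(1)\le K_s$ and $\Delta=1-\epsilon\Theta^{-1}$. By \eqref{eq:inv},
\[
N_c=N_\beta-\tfrac i2\sum_{n,m}\Delta_{nm}x_n\zeta_m-\tfrac i2x(\alpha z\epsilon^{-1}e)\zeta_0 .
\]
The last term has norm at most $\frac12$, and $\zeta_0$ commutes with $N_\beta$. Thus $N_c$ changes $N_\beta$ by at most $2$. Normal ordering in the $\beta_n$ gives
\[
\|(N_c+1)\Phi\|\le C\bigl(1+\tr\Delta+\|\Delta\|_2\bigr)\|(N_\beta+1)\Phi\|.
\]
Since $\|\epsilon\Theta^{-1}\|\le1$, we have $\|\Delta\|_2^2\le2\tr\Delta$. So (4) follows once we show that $\tr\Delta\le C\ell$.

The eigenvalues of $\epsilon^{1/2}\Theta^{-1}\epsilon^{1/2}$ lie in $(0,1]$, and their product is $\det\epsilon/\det\Theta=z$. The smallest one, $\tau_0$, satisfies $\tau_0\Theta\le\epsilon$, and hence $\tau_0\le\min(1,\Lambda_*/\alpha)$. Apply $1-\tau\le-\log\tau$ to all the others. By \eqref{eq:nu},
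\[
\tr\Delta\le1+\log(\tau_0/z)\le1+\log\bigl(1+\Lambda_*\|\epsilon^{-1}e\|\bigr)\le C\ell .
\]

\emph{Step IV:} Proof of (5). Put $v=e-\alpha\Theta^{-1}e$. By \eqref{eq:inv}, $\cP_cZ=t(\zeta(v)-z\zeta_0)$. So we may take $\eta=-\mu t\bigl(i\beta(v)+\frac12z\zeta_0\bigr)$. Define $\nu>0$ by
\[
\nu^2=t^2\langle e,(\epsilon^2+s^2)^{-1}e\rangle .
\]
Then $\nu\le t/s$ and $\mu tz\le1/(4\nu)$. By \eqref{eq:nu}, $\nu^2\ge cL^ds^{-2}\log\Lambda=cL^d\kappa^{2d+2}$. The resolvent formula for rank one perturbations gives
\[
\alpha^2\langle e,(\Theta^2+s^2)^{-1}e\rangle=1-\bigl(1+\alpha^2\nu^2/t^2\bigr)^{-1}.
\]
Using $\|\alpha\Theta^{-1}e\|\le1$ we deduce
\[
\|\one(\Theta\le s)\alpha\Theta^{-1}e\|^2\le2\alpha^2\bigl\langle e,\bigl(\Theta^{-2}-(\Theta^2+s^2)^{-1}\bigr)e\bigr\rangle\le\frac{2t^2}{\alpha^2\nu^2}.
\]
Also $\|\one(\Theta\le s)e\|\le s/\alpha\le t/(\alpha\nu)$. Since $\mu t=\alpha/(4t)$, we obtain $\mu t\|\one(\Theta\le s)v\|\le1/\nu$. On the other hand, $\mu t\|v\|\le\mu\|Z\|\le C\rho$. Therefore
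\[
\mu t\|\Theta_s^{-1/2}v\|\le\nu^{-1}+C\rho s^{-1/2}\le CL^{-d/2}\kappa^{-d-1}.
\]
Now (5) follows from $\|\beta(v)\Phi\|\le\|\Theta_s^{-1/2}v\|\,\|K_s^{1/2}\Phi\|$.
\end{proof}

\section{Estimating the Reduced Hamiltonian}\label{sec:est}

Write $\cH=\cH_>\otimes\cH_<$, where the factors are the Fock spaces over the ranges of $P_>$ and $P_<$. We choose the identification in which the high modes act on the first factor alone, while the low fermion operators are $\cP_>\otimes b(v)$. Then $\phi(P_<u)$ and $\psi(P_<v)$ act on the second factor alone. Let $\Omega_>$ be the vacuum of $\cH_>$, and put $\varepsilon=\ell\kappa^{-r/4}$. Note that $\varepsilon\to0$ as $\Lambda\to\infty$.

\begin{Th}\label{th:est}
Let $E=\inf\sigma(H)$. There is a unitary $V=V_>\otimes1$ with $\|N^{1/2}V_>\Omega_>\|^2\le C\ell$ such that
\[
\bigl\|V^*(H-E+1)^{-1}V-(K+1)^{-1}\bigr\|\le C\varepsilon .
\]
\end{Th}

For $\mu=0$ this holds trivially with $V=1$.

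\begin{proof}
Put $W=D_<+W_>$ and $\hat H=J(H+K_c)J^*-E_c$ on $\mathcal F_c\otimes\cH$. By Proposition~\ref{prop:swap} and \eqref{eq:rho},
\begin{equation}\label{eq:W}
W/t=\rho W/\Lambda\quad\text{has size}\quad C\kappa^d/\Lambda .
\end{equation}
We shall compare $(\hat H+1)^{-1}$ with
\[
\cR=|\Psi_0\rangle\langle\Psi_0|\otimes\one(K\le\kappa)(K+1)^{-1}.
\]

\emph{Step I:} An exact identity. We have $J(D+t)J^*=B+W-Z$ and $t(S+1)=B-Z$. Expanding both squares and using Proposition~\ref{prop:aux}(1), we find
\begin{equation}\label{eq:id}
\hat H=K+\Sigma+\mu(B+W)^*(B+W)+\mathrm{Err},\qquad \mathrm{Err}=W_K-\mu(Z^*W+WZ).
\end{equation}
The error is linear in $W$. Since $\mu\|Z\|\le C\rho$, \eqref{eq:size} with $\sigma=-\frac12$ bounds the contributions of $W_K$ and $W_>$, as forms, by $C\kappa^{-r/4}(\cN+1)$. On the enlarged space $D_<$ acts as $\cP_c\otimes D(T_<)$, so
\[
\mu(Z^*D_<+D_<Z)=2(\eta+\eta^*)\otimes D(T_<).
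\]
By \eqref{eq:low} and Proposition~\ref{prop:aux}(5), this form is bounded by $C\kappa^{-1}(N+K_s+1)$. The powers of $L$ have cancelled. With $N\le CK$ and Proposition~\ref{prop:aux}(4), we arrive at
\begin{equation}\label{eq:err}
\pm\mathrm{Err}\le C\varepsilon(K+K_s+1).
\end{equation}

\emph{Step II:} The lower bound. Expanding $(B+W-\theta B)^*(B+W-\theta B)\ge0$ and using $2\theta-\theta^2\ge\theta$ gives
\[
(B+W)^*(B+W)\ge\theta B^*B+\theta(B^*W+WB).
\]
We have $\mu\theta\|B\|\le s/(2t)$. By \eqref{eq:W}, the form $\mu\theta(B^*W+WB)$ therefore also obeys the bound \eqref{eq:err}. Proposition~\ref{prop:aux}(3) now yields
\[
\hat H+1\ge(1-C\varepsilon)\bigl(K+\tfrac12K_s+1\bigr).
\]
Invert this inequality, and use that $K+\frac12K_s\ge\kappa$ on the orthogonal complement of the range of $\cR$. We obtain
\begin{equation}\label{eq:upper}
(\hat H+1)^{-1}\le\cR+C\varepsilon .
\end{equation}

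\emph{Step III:} Trial vectors. Let $\Phi$ be in the range of $\cR$, with $\|\Phi\|\le1$. Set
\[
\Psi=\Phi+\xi,\qquad\xi=-\frac1{2t}W\Phi .
\]
Proposition~\ref{prop:aux}(4) gives $\|(\cN+1)^2\Phi\|\le\kappa^C$. Hence $\|(\cN+1)^{1/2}\xi\|\le\kappa^C/\Lambda$ by \eqref{eq:W}. By (A1), $\xi$ contains only particles of energy at most $C\Lambda$. Moreover $\Sigma\le K_c+C\Lambda$, and $K_s\le2\Sigma+2s$ by Proposition~\ref{prop:aux}(3). It follows that
\begin{equation}\label{eq:xi}
\langle\xi,(K+\Sigma+K_s+1)\xi\rangle\le C\Lambda\|(\cN+1)^{1/2}\xi\|^2\le\kappa^C/\Lambda .
\end{equation}

Write $\hat D=JDJ^*=tS+W$, so that $B+W=\hat D+t+Z$. From $B\Phi=0$ we get $W\Phi=(\hat D+t+Z)\Phi$ and $Z\Phi=-t(S+1)\Phi$. As $S^2=1$, the latter implies $(t-\hat D)Z\Phi=-WZ\Phi$. Therefore
\[
(B+W)\Psi=\frac1{2t}(t-\hat D-Z)W\Phi=\frac1{2t}\bigl((t^2-\hat D^2)\Phi-WZ\Phi-ZW\Phi\bigr).
\]
By (A1) and (A2),
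\[
\|T^{(1)}G^\top\|_2\le\|T^{(1)}\wb^r\|\,\|G\wb^{-r}\|_2\le CL^{d/2}I_r^{1/2}\le Ct\Lambda^{-r},
\]
and likewise for $\|T^{(1)\top}G\|_2$. So \eqref{eq:var} gives $\|(t^2-\hat D^2)\Phi\|\le\kappa^Ct\Lambda^{-r}$. For the other two terms we use \eqref{eq:W} and $\mu\|Z\|^2\le C\rho t=C\Lambda$. Altogether,
\begin{equation}\label{eq:pen}
\mu\|(B+W)\Psi\|^2\le\kappa^C\bigl(\Lambda^{-2r}+\Lambda^{-1}\bigr).
\end{equation}
Insert \eqref{eq:err}, \eqref{eq:xi} and \eqref{eq:pen} into \eqref{eq:id}, and recall that $\Sigma\Phi=K_s\Phi=0$. This gives
\[
\langle\Psi,(\hat H+1)\Psi\rangle\le(1+C\varepsilon)\langle\Phi,(K+1)\Phi\rangle+C\varepsilon .
\]
Given a unit vector $\Phi'$, choose $\Phi=\cR\Phi'$. Then
\[
\langle\Phi',(\hat H+1)^{-1}\Phi'\rangle\ge2\re\langle\Phi',\Psi\rangle-\langle\Psi,(\hat H+1)\Psi\rangle\ge\langle\Phi',\cR\Phi'\rangle-C\varepsilon .
\]
Combining this with \eqref{eq:upper}, we have proved
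\begin{equation}\label{eq:ext}
\bigl\|(H+K_c-E_c+1)^{-1}-J^*\cR J\bigr\|\le C\varepsilon .
\end{equation}

\emph{Step IV:} Removing the auxiliary fermions. On a sector with fixed auxiliary occupation numbers, $H+K_c$ acts as $H$ or $\cP H\cP$ plus a nonnegative constant. On the auxiliary vacuum it acts as $H$. The bottom of its spectrum is thus $E$, and \eqref{eq:ext} gives $|E-E_c|\le C\varepsilon$.

We have $\one(K\le\kappa)(K+1)^{-1}=|\Omega_>\rangle\langle\Omega_>|\otimes\cR_<$ for an operator $\cR_<$ of norm one on $\cH_<$. The unitary $J$ acts only on $\mathcal F_c\otimes\cH_>$. Let $\Xi\in\cH_>$ be the component of $J^*(\Psi_0\otimes\Omega_>)$ along the auxiliary vacuum. Compressing \eqref{eq:ext} to that vacuum gives
\[
\bigl\|(H-E+1)^{-1}-|\Xi\rangle\langle\Xi|\otimes\cR_<\bigr\|\le C\varepsilon .
\]
Taking norms, $\|\Xi\|=1+O(\varepsilon)$. Since $J$ commutes with $\cN$, we also have $\|N^{1/2}\Xi\|^2\le2\langle\Psi_0,N_c\Psi_0\rangle\le C\ell$. Any unitary $V_>$ with $V_>\Omega_>=\Xi/\|\Xi\|$ has the required properties.
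\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:vol}}\label{sec:proof}

We return to the notation of Sections 1 and~\ref{sec:square}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step I:} The Hamiltonian $H_\Lambda+R$. Since $T$ is compact, we can choose $Y_R$ as in Section~\ref{sec:square} with $\|Y_R-\mu TiT^\top\|<m_\ff$. This choice depends only on $\mu$ and $T$. By \eqref{eq:Tconv} and $\mu<\mu_c$, condition \eqref{eq:stab} holds. Apply Proposition~\ref{prop:red} and then Theorem~\ref{th:est}, and set $U_\Lambda=\cU V$. With $E'_\Lambda=\inf\sigma(H_\Lambda+R)$,
\begin{equation}\label{eq:comp}
\bigl\|U_\Lambda^*(H_\Lambda+R-E'_\Lambda+1)^{-1}U_\Lambda-(K_\Lambda+1)^{-1}\bigr\|\le C\varepsilon .
\end{equation}

Let $\cV_\sharp$ and $\tilde\omega_\sharp$ be given by Lemma~\ref{lem:bog} for $\cL_\bb$ and $\cL_\ff+Y_R$. They do not depend on $\chi$ or $(\lambda_\Lambda)$. By \eqref{eq:Tconv} and Lemma~\ref{lem:bog}(2), $\cV_{\sharp,\Lambda}\to\cV_\sharp$ and $e^{-\tilde\omega_{\sharp,\Lambda}}\to e^{-\tilde\omega_\sharp}$ in norm. Put $K_\infty=\dG(\tilde\omega_\bb\oplus\tilde\omega_\ff)$. On the $n$-particle sector,
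\[
\|e^{-K_\Lambda}-e^{-K_\infty}\|\le ne^{-c(n-1)}\max_\sharp\|e^{-\tilde\omega_{\sharp,\Lambda}}-e^{-\tilde\omega_\sharp}\|.
\]
Hence $K_\Lambda\to K_\infty$ in norm resolvent sense.

\emph{Step II:} The fields. Let $P_<,P_>$ refer to $\tilde\omega_{\sharp,\Lambda}$. For $u\in\cD(\wb)=\cD(\wf)$, Lemma~\ref{lem:bog}(1) gives $\|P_>\cV_{\sharp,\Lambda}u\|\le C_u/\kappa$. The unitary $V$ commutes with $\psi(P_<\cV_{\ff,\Lambda}u)$, and $\|\psi(v)\|=\|v\|$. So $U_\Lambda^*\psi(u)U_\Lambda\to\psi(\cV_\ff u)$ in norm. By density this extends to all $u\in\hh$.

For the bosons write $\cV_{\bb,\Lambda}u=u_<+u_>$. Then
\[
U_\Lambda^*e^{i\phi(u)}U_\Lambda=e^{i\phi(u_<)}\,V^*e^{i\phi(u_>)}V .
\]
The first factor tends strongly to $e^{i\phi(\cV_\bb u)}$. For a unit vector $\Phi$ in the range of $\one(K_\Lambda\le\kappa)$,
\[
\|(e^{i\phi(u_>)}-1)V\Phi\|\le\|\phi(u_>)V_>\Omega_>\|\le C_u\sqrt\ell/\kappa\to0 .
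\]
Since $K_\Lambda$ converges in strong resolvent sense, $\one(K_\Lambda\le\kappa)\to1$ strongly. This proves (2).

\emph{Step III:} Subtracting $R$. The operator $R$ is a finite combination of products $\psi(v)\psi(v')$. By Step II, $U_\Lambda^*RU_\Lambda$ converges in norm to the operator $R_\infty$ obtained by replacing $\psi$ by $\psi_\mu$. Thus $U_\Lambda^*(H_\Lambda-E'_\Lambda)U_\Lambda\to K_\infty-R_\infty$ in norm resolvent sense. These operators are uniformly bounded below, so the infima of their spectra converge. This proves (1) with
\[
H^{(\mu)}=K_\infty-R_\infty-\inf\sigma(K_\infty-R_\infty).
\]
On the fields $\phi_\mu$ and $\psi_\mu$, the operator $K_\infty$ generates the flows of $\cL_\bb$ and $\cL_\ff+Y_R$. The bounded operator $R_\infty$ commutes with $\phi_\mu$, and $i[R_\infty,\psi_\mu(v)]=\psi_\mu(Y_Rv)$. This proves (3).
\end{proof}

\begin{rk}\label{rk:nec}
Suppose that $\lambda_\Lambda$ is bounded away from zero. By \eqref{eq:inv} and Step IV of the proof of Proposition~\ref{prop:aux}, $|\langle\Psi_0,\cP_c\Psi_0\rangle|\le z\le1/(2\lambda_\Lambda\nu)\to0$. The unitary $J$ commutes with $\cP_c\otimes\cP$, and $R$ is bounded. So \eqref{eq:ext} implies
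\[
\|(H_\Lambda-E_\Lambda+1)^{-1}\cP(H_\Lambda-E_\Lambda+1)^{-1}\|\to0 .
\]
Without the dressing, $H_\Lambda-E_\Lambda$ therefore has no self-adjoint strong resolvent limit.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{th:vol}]
Take $R=0$. By \eqref{eq:Tconv}, condition \eqref{eq:vol} implies \eqref{eq:stab}. All our estimates are uniform in $L$, so \eqref{eq:comp} holds. The operator $K_\Lambda$ has the unique ground state $\Omega$ and a gap of at least $c$. This gives the assertions about $\Psi_\Lambda$.

On continuous functions of compact support, $T_\Lambda\to T_\infty$ and $T_\Lambda^\top\to T_\infty^\top$. By uniform boundedness these are strong limits on $\hh$. Lemma~\ref{lem:bog}(2) then gives strong convergence of $\cV_{\sharp,\Lambda}$ and $\tilde\omega_{\sharp,\Lambda}^{-1}$. Hence $K_\Lambda\to K_\infty=:H^{(\mu)}$ in strong resolvent sense. Step II above used only strong convergence, so (2) holds, and (3) follows as before. The operator $T_\infty$ commutes with translations, and so does everything constructed from it in Lemma~\ref{lem:bog}. If $\mu=0$, then $Y_\bb,Y_\ff\to0$ in norm, and $K_\Lambda\to H_0$ in norm resolvent sense.
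\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Write $\lambda=\lambda_\Lambda$ and $t=t_\Lambda$, and note that $\lambda\ge ct\ge c'\Lambda$.

\emph{Step I:} An upper bound on the energy. By the definition of $\mu_c$, there is a compactly supported $u$ with $\|Tu\|=1$ and $\mu_1:=\langle u,\wb u\rangle<\liminf\mu_\Lambda$. For $\sigma>0$, the Weyl displacement $a\mapsto a+\sigma u$ turns $H_\Lambda$ into
\[
H_0+\sigma\phi(\wb u)+\sigma^2\mu_1+\lambda D',\qquad D'=D_\Lambda+\sigma\gamma(T_\Lambda u).
\]
Put $\tau=\lambda/(2\mu_1)$, so that $\tau-t\ge c\lambda$. Choose $\sigma$ with $\|D'\Omega\|^2=t^2+\sigma^2\|T_\Lambda u\|^2=\tau^2$. In the unit vector $2^{-1/2}(\Omega-\tau^{-1}D'\Omega)$, the odd operator $D'$ has expectation $-\tau$. The expectations of $H_0$ and $\phi(\wb u)$ are $O(\Lambda)$ and $O(1)$. As $\|T_\Lambda u\|\to1$,
\[
E_\Lambda\le\mu_1(\tau^2-t^2)-\lambda\tau+o(\lambda^2)=-\lambda t-\mu_1(\tau-t)^2+o(\lambda^2)\le-\lambda t-c_0\lambda^2
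\]
for some $c_0>0$.

\emph{Step II:} A lower bound in the absence of a condensate. Let $m=\min(m_\bb,m_\ff)$ and fix $\delta>0$ with $2\delta^2/m<c_0/2$. Since $T$ is compact, there is a finite-dimensional space $\kk$ of compactly supported functions whose projection $P$ satisfies $\|T_\Lambda(1-P)\|\le\delta$ for large $\Lambda$. Let $\Pi=\one(N_\kk\le n)$. For a unit vector $\Phi$ put
\[
\Psi=(H_\Lambda-E_\Lambda+1)^{-1}\Phi,\qquad x=\|\Pi\Psi\|,\qquad y=\|N^{1/2}\Pi\Psi\| .
\]
The operator $D(T_\Lambda(1-P))$ commutes with $\Pi$ and is controlled by \eqref{eq:Dbound}. Also $\|D(T_\Lambda P)\Pi\|\le C_n$. If $(u_l)$ is an orthonormal basis of $\kk$, then $H_0$ commutes with $\Pi$ apart from the finite sum $\sum_la^*((1-P)\wb u_l)a(u_l)+\text{h.c.}$ Hence $\|(1-\Pi)H_0\Pi\Psi\|\le C_n(y+1)$. It follows that
\begin{align*}
E_\Lambda x^2+1\ge\re\langle\Pi\Psi,H_\Lambda\Psi\rangle
&\ge my^2-\lambda tx^2-2\delta\lambda xy-C_n(y+\lambda)\\
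&\ge-\bigl(\lambda t+2\delta^2\lambda^2/m\bigr)x^2-C_n'\lambda .
\end{align*}
By Step I, $x^2\le C_n''/\lambda$. This is the first assertion.

\emph{Step III:} Suppose that unitaries as in the theorem exist, with limit Hamiltonian $H_\infty$. The projection $\Pi$ is an integral of the Weyl operators over $\kk$ against a Schwartz function. So $U_\Lambda^*\Pi U_\Lambda$ converges strongly to the corresponding projection $\Pi_n$ of the limit representation, and $\Pi_n(H_\infty+1)^{-1}=0$. By the Stone--von Neumann theorem, $\Pi_n\to1$ strongly as $n\to\infty$. This is a contradiction.
\end{proof}

\appendix
\section{Useful Estimates}\label{app}

\begin{lem}\label{lem:exch}
Let $k_n=k_{n,\bb}\oplus k_{n,\ff}$ be finitely many operators with $\sum_nk_nk_n^*\le\delta^2$. Then $\cE=\sum_nc_n\,\dG(k_n)$ satisfies $\|\cE\Phi\|\le\delta\|(N+N_c+1)\Phi\|$.
\end{lem}

\begin{proof}
Consider a sector with $M$ particles, embedded in the unsymmetrized tensor product. There $\cE=\sum_{l=1}^M\cE_l$ with $\cE_l=\sum_nc_nk_n^{(l)}$, where $k_n^{(l)}$ acts on the $l$th particle. By the Cauchy--Schwarz inequality, $\cE_l^*\cE_l\le\delta^2N_c$. Since $\cE_l$ lowers $N_c$ by one, also $\cE_l\cE_l^*\le\delta^2(N_c+1)$. For $l\ne l'$ we have $\{\cE_l,\cE_{l'}^*\}=\sum_nk_n^{(l)}k_n^{(l')*}$, which has norm at most $\delta^2$. Therefore
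\[
\cE^*\cE\le\{\cE,\cE^*\}\le\delta^2\bigl(M^2+M(2N_c+1)\bigr)\le\delta^2(M+N_c+1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bog}]
\emph{Step I:} The complex structure. For real $\tau$ we have $\re\langle ix,(\cL-\tau)x\rangle\ge c\|x\|^2$. For large $|\tau|$, $\cL-\tau$ is invertible by a Neumann series. By continuity, $r(\tau)=(\cL-\tau)^{-1}$ exists for all real $\tau$, and $\|r(\tau)\|\le C(1+|\tau|)^{-1}$.

The operator $\cL$ is anti-self-adjoint with respect to $\re\langle x,y\rangle$ for fermions, and with respect to the energy product $\re\langle ix,\cL y\rangle$ for bosons. Let $\cL=\mathsf j|\cL|$ be its polar decomposition. Then $\mathsf j^2=-1$, $\mathsf j$ commutes with $\cL$, and $\mathsf j$ is orthogonal, respectively symplectic. With $r_0(\tau)=(i\omega-\tau)^{-1}$, the spectral theorem gives
\begin{equation}\label{eq:j}
\mathsf j=-\frac1\pi\,\mathrm{p.v.}\!\int r(\tau)d\tau=i-\frac1\pi\int\bigl(r(\tau)-r_0(\tau)\bigr)d\tau .
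\end{equation}
Now $r_0(\tau)$ has order $-\frac14$, with bounds $C(1+|\tau|)^{-3/4}$. Use the expansion
\[
r-r_0=\sum_{k=1}^{2n-1}r_0(-Yr_0)^k+(r_0Y)^nr(Yr_0)^n,
\]
with $n$ large compared with the given weights. It shows that $\mathsf j-i$ has order $-\frac12$.

\emph{Step II:} The map $\cV$. Put $M=-i\mathsf j$ and $x_\tau=r(\tau)y$. Since $Y$ is bounded, the assumption implies $\re\langle ix,\cL x\rangle\ge c\|\omega^{1/2}x\|^2$. From \eqref{eq:j} and $r_0(\tau)y=x_\tau+r_0(\tau)Yx_\tau$ we get
\[
\re\langle y,My\rangle=\frac1\pi\int\re\langle ix_\tau,\cL x_\tau\rangle d\tau\ge c\int\|\omega^{1/2}r_0(\tau)y\|^2d\tau=c\pi\|y\|^2 .
\]
The numerical range of the complexification of $M$ thus lies in a fixed compact subset of the open right half-plane. Define $\cV=M^{1/2}$ by the holomorphic functional calculus. From $iMi^{-1}=M^{-1}$ we obtain $i\cV=\cV^{-1}i$, and hence $\cV\mathsf j=\cV iM=i\cV$. For fermions $M$ is orthogonal, and so are all its real powers. For bosons $M$ is symplectic, so $M^\top=iM^{-1}i^{-1}=M$. Then $\cV$ is symmetric and $\cV i\cV=i$.

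It follows that $\cV e^{\tau\cL}\cV^{-1}$ is complex-linear and preserves the real or the imaginary part of the inner product. It is therefore a unitary group. Its generator is $i\tilde\omega$ with $\tilde\omega=\cV|\cL|\cV^{-1}\ge0$, and $\tilde\omega^{-1}=\cV\cL^{-1}\cV^{-1}i$ is uniformly bounded.

\emph{Step III:} The properties. Taylor's formula gives
\[
M^{\pm1/2}-1=\sum_{k=1}^{2n-1}\binom{\pm1/2}{k}(M-1)^k+(M-1)^nF_n^\pm(M)(M-1)^n,
\]
with $F_n^\pm$ holomorphic in the right half-plane. Taking $n$ large shows that $\cV^{\pm1}-1$ has order $-\frac12$. Consequently $\tilde\omega-\omega$ has order $\frac12$, and $\tilde\omega^k-\omega^k$ has order $k-\frac12$ for $k=1,2,\dots$. Together with $\tilde\omega\ge c'$, this gives $\|\tilde\omega^kx\|\asymp\|\omega^kx\|$. Interpolation and duality extend this to real exponents, which proves (1).

Part (2) follows from the resolvent identity and dominated convergence, first in \eqref{eq:j} and then in the contour integral defining $M^{\pm1/2}$. In the situation of (3), the given subspace reduces all the operators above, and $M=1$ on its complement. Moreover $\|M-1\|_2\le C\|Y\|_2$ by \eqref{eq:j}. Hence $M^\sigma-1$ is Hilbert--Schmidt and continuous in $\sigma\in[0,\frac12]$, which proves (3).
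\end{proof}

\end{document}
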